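# A Short, Ellipsoid-Free Proof of Polynomial-time Exact Correlated Equilibrium in Compact Games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Building on the "Ellipsoid Against Hope" algorithm of Papadimitriou and Roughgarden [2008], Jiang and Leyton-Brown [2010] proved that an exact correlated equilibrium of a compactly represented game, with small support, can be found in polynomial time. Their proof and its successors run the ellipsoid method on an infeasible dual program and then solve a second linear program. We give a direct proof of the same theorem. Our algorithm is a weighted form of regret minimization that keeps a running sum and a running sum of outer products. The total weight grows exponentially, while a one-line correction of the weights leaves only a polynomially bounded error. Eliminating linear dependencies then yields an exact equilibrium. The argument needs no ellipsoid method, linear programming solver, duality, perturbation or finite-precision analysis. The only algorithmic result it cites is that Gaussian elimination takes polynomial time.

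## 1 Introduction

We study the computation of one correlated equilibrium (CE) [Aumann, 1974] of a finite game. The CE are the solutions of a linear system with few incentive constraints, but with a variable for every pure strategy profile. When a many-player game is described compactly, this system is exponentially larger than the input. Adaptive procedures such as regret matching [Hart & Mas-Colell, 2000] never write the system down, but their guarantees are polynomial in the inverse of the error, which is too slow for exact computation.

Papadimitriou and Roughgarden [2008] attacked the system through its dual, assuming only *polynomial type* and the *polynomial expectation property*. Stein, Parrilo and Ozdaglar [2010] found that the resulting algorithm need not be exact. Jiang and Leyton-Brown [2010] obtained exactness, together with small support, by making the separation oracle return pure strategy profiles. Theirs is the theorem that we reprove.

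### 1.1 What existing proofs rely on

Existing proofs have two parts. The first is an oracle that answers any weighting of the incentive constraints with a profile satisfying the weighted constraint. This part is short, and we keep it.

The second part turns the oracle into an equilibrium, and it carries nearly all of the technical weight. Jiang and Leyton-Brown use the ellipsoid method in its finite-precision form, inner and outer radius bounds for rational polyhedra, a perturbation for lower-dimensional feasible sets, and linear programming duality. They then run the ellipsoid method a second time and recover a basis. Much of this can be packed into a citation of Grötschel, Lovász and Schrijver [1988, Lemma 6.5.15], but the work then lies in that lemma. The more general frameworks of Farina and Pipis [2024] and Farina [2026] also rest on the ellipsoid method.

One could substitute another general-purpose method. Candidates include the simplices method [Yamnitsky & Levin, 1982], rescaled first-order methods [Hoberg & Rothvoss, 2017; Dadush *et al.*, 2020], and cutting-plane methods that produce dual certificates [Burrell & Todd, 1985; Dadush *et al.*, 2026]. Each brings its own convergence analysis, and the sizes of its numbers must also be controlled.

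### 1.2 Our results

We replace the second part by two elementary lemmas, both proved in full. The first analyzes a single loop that adds a multiple $w$ of the oracle's answer to a vector $r$, and adds $ww^T$ to a matrix $Q$. The second is Carathéodory's elimination procedure combined with Cramer's rule. The conclusion is exactly that of Jiang and Leyton-Brown, including the support bound.

Several ingredients are borrowed. Querying the oracle at $Q^{-1}r$ is the rule of Blackwell [1956], applied in the changing norm of the second-order perceptron [Cesa-Bianchi *et al.*, 2005]. The closest algorithm we know is that of Sakaue [2026] for contextual recommendation. It is our loop with every weight equal to one, and our inequality (4) is a weak form of his Lemma 2. Normalizing a cut in the current metric and measuring progress by a determinant are familiar from ellipsoid and rescaling methods. Our final correction resembles the recovery of a dual solution from a Newton step in interior-point methods. Adaptive weights for regret matching were studied by Zhang, Lerer and Brown [2022], without an improved worst-case rate.

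What we add is a choice of weights under which this one loop, with one correction at the end, reaches exponentially small error in exact arithmetic. We have not seen this argument elsewhere.

Section 2 fixes notation. Section 3 recalls the oracle and proves that it works. Section 4 gives our algorithm and its analysis, and Section 5 concludes.

## 2 Preliminaries

A game has players $p=1,\dots,n$ with finite action sets $S_p$. Player $p$ receives utility $u^p_s$ at the pure strategy profile $s\in S=\prod_p S_p$. Like Jiang and Leyton-Brown, we take utilities to be nonnegative integers; rational utilities are covered after Theorem 4.3. A *product distribution* $x$ on $S$ is given by one mixed strategy $x^p$ per player. We make two assumptions about the representation.

- *Polynomial type*: $n$ and every $|S_p|$ are polynomially bounded in the size of the representation.
- *Polynomial expectation property*: a subroutine computes any player's expected utility under any rational product distribution, in time polynomial in the sizes of the representation and the distribution.

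In particular, every utility can be printed in polynomial time. We may therefore fix an integer $u\ge1$ that bounds all utilities and has polynomially many bits.

Let $d=\sum_p|S_p|(|S_p|-1)$. If $d=0$ there is only one profile, so we assume $d>0$. The matrix $U$ has a column for each $s\in S$, and $d$ rows indexed by triples $(p,i,j)$ with $i\ne j$ in $S_p$. Its entry in row $(p,i,j)$ and column $s$ is $u^p_s-u^p_{(j,s_{-p})}$ if $s_p=i$, and zero otherwise.

**Definition 2.1.** *A probability distribution $x$ on $S$ is a* correlated equilibrium *if $Ux\ge0$.*

We append slack columns and work with
$$A=[\,-U\;\;I\,],$$
an integer matrix with $d$ rows and entries in $[-u,u]$. The column of a profile lists the players' regrets at that profile. Vectors indexed by the columns of $A$ are stored as lists of their nonzero entries. Our goal is to solve
$$Az=0,\qquad z\ge0,\qquad z\ne0. \tag{1}$$
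If $z=(x,\sigma)$ solves (1), then $Ux=\sigma\ge0$. Also $x\ne0$, since otherwise $\sigma=0$ too. Hence $x/\|x\|_1$ is a CE.

Gaussian elimination solves a rational linear system, and finds a nonzero integer kernel vector of a rational matrix when one exists, in time polynomial in the encoding length [Edmonds, 1967]. We also use three textbook facts about a positive definite matrix $Q$. Here $Q\preceq Q'$ means that $Q'-Q$ is positive semidefinite.

- If $Q\preceq Q'$, then $(Q')^{-1}\preceq Q^{-1}$.
- $(w^Ty)^2\le(w^TQ^{-1}w)(y^TQy)$ (Cauchy–Schwarz).
- $\det(Q+ww^T)=(1+w^TQ^{-1}w)\det Q$.

## 3 The Ellipsoid Against Hope Oracle

Ellipsoid Against Hope searches for a vector $y$ that has positive inner product with every column of $A$. An oracle refutes each candidate, and a linear program over the refuting columns then gives a CE. We need only the oracle. Its use of stationary distributions goes back to Hart and Schmeidler [1989], Nau and McCardle [1990], and Papadimitriou and Roughgarden [2008]. The passage to a pure profile is due to Jiang and Leyton-Brown [2010].

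**Lemma 3.1.** *Given any $y\in\mathbb Q^d$, one can find in polynomial time a column $a$ of $A$, along with its index, such that $a^Ty\le0$.*

*Proof.* If $y$ has a negative entry, return the corresponding slack column. Suppose then that $y\ge0$. For each player $p$, consider the square homogeneous system
$$x^p_i\sum_{j\ne i}y_{pij}=\sum_{j\ne i}x^p_j\,y_{pji}\qquad(i\in S_p). \tag{2}$$
For every $x^p$, the two sides have the same sum over $i$. The system is therefore singular, and we can compute a nonzero solution. Replace its entries by their absolute values. By the triangle inequality, each left side is now at most its right side. Their sums still agree, so (2) still holds. After normalization, the vectors $x^p$ define a product distribution $x$.

Let $h^p_i$ be the expected utility of $p$ when she plays $i$ and the others follow $x$. For any product distribution we have $(Ux)_{pij}=x^p_i(h^p_i-h^p_j)$, so $Ux$ can be computed with the subroutine. For ours, (2) gives
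$$y^TUx=\sum_p\sum_{i\in S_p} h^p_i\Big(x^p_i\sum_{j\ne i}y_{pij}-\sum_{j\ne i}x^p_j\,y_{pji}\Big)=0.$$

The value $y^TUx$ is an average of the values obtained by replacing $x^p$ with a pure strategy. So we can replace $x^p$ by the best pure strategy without decreasing that value. Doing this for each player in turn produces a profile $s$ whose column $U_s$ satisfies $y^TU_s\ge0$. Return $-U_s$. □

## 4 Our Algorithm

We depart from Ellipsoid Against Hope in two ways.

1. We assign weights to the oracle's answers as they arrive, and these weights almost solve (1).
2. One elimination procedure provides both exactness and small support.

### 4.1 Weighted Regret Minimization

Algorithm 1 runs for $L$ rounds and scales each new column to have squared length about $c$ in the current norm. The idea is to make $cL$ large while keeping $c^2L$ small. The first condition forces the weights to grow exponentially. The second ensures that the accumulated regret can be almost entirely cancelled by changing each weight by at most half.

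---

**Algorithm 1** Given a positive integer $k$, computes an approximate solution of (1).

1. Set $c=1/(16dk)$, $L=(8dk)^2$, $r_0=0$ and $Q_0=I$.
2. For $t=1,\dots,L$:

   (a) Use Lemma 3.1 to find a column $a_t$ with $a_t^TQ_{t-1}^{-1}r_{t-1}\le0$. If $a_t=0$, output the vector with weight 1 on this column and stop.

   (b) Let $w_t=\lambda_ta_t$, where $\lambda_t$ is the power of two (with exponent of either sign) for which
   $$c/4<w_t^TQ_{t-1}^{-1}w_t\le c. \tag{3}$$

   (c) Set $r_t=r_{t-1}+w_t$ and $Q_t=Q_{t-1}+w_tw_t^T$.
3. Let $y=Q_L^{-1}r_L$. Output the vector $z$ that puts weight $\lambda_t(1-w_t^Ty)$ on column $a_t$ for each $t$, adding the weights of repeated columns.

---

**Lemma 4.1.** *Algorithm 1 runs in time polynomial in $k$ and the size of the game. It outputs a nonzero rational vector $z\ge0$ with*
$$\|Az\|_2^2\le\frac{16d^2u^2k}{2^k-1}\,\|z\|_1^2 .$$

*Proof.* If the algorithm stops in Step 2a then $Az=0$, so we bound the error assuming that it does not. Note that $I=Q_0\preceq Q_1\preceq\dots\preceq Q_L$, that $cL=4dk$, and that $c^2L=1/4$.

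*The error is small.* By Step 2a and (3),
$$r_t^TQ_t^{-1}r_t\le(r_{t-1}+w_t)^TQ_{t-1}^{-1}(r_{t-1}+w_t)\le r_{t-1}^TQ_{t-1}^{-1}r_{t-1}+c.$$
Summing over $t$ gives
$$y^TQ_Ly=r_L^TQ_L^{-1}r_L\le cL. \tag{4}$$
The weights in Step 3 are chosen so that
$$Az=\sum_tw_t(1-w_t^Ty)=r_L-(Q_L-I)y=y.$$
Hence $\|Az\|_2^2=y^Ty\le y^TQ_Ly\le4dk$.

*The weights are positive.* By Cauchy–Schwarz, (3) and (4),
$$(w_t^Ty)^2\le(w_t^TQ_L^{-1}w_t)(y^TQ_Ly)\le c\cdot cL=\tfrac14 .$$
So the $t$-th weight is at least $\lambda_t/2$. It follows that $z\ge0$ and $\sum_t\lambda_t\le2\|z\|_1$.

*The total weight is large.* By (3), every round multiplies the determinant by more than $1+c/4$. Since $(1+1/m)^m\ge2$ for $m\ge1$,
$$\det Q_L\ge\Big(1+\frac1{64dk}\Big)^{64dk\cdot dk}\ge2^{dk}.$$
Thus $Q_L=I+\sum_tw_tw_t^T$ has an eigenvalue of at least $2^k$, and
$$2^k-1\le\sum_t\|w_t\|_2^2\le du^2\Big(\sum_t\lambda_t\Big)^2\le4du^2\|z\|_1^2 .$$
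Together with $\|Az\|_2^2\le4dk$, this is the claimed bound.

*The numbers are short.* The upper bound in (3) implies $\|w_t\|_2^2\le\operatorname{tr}Q_{t-1}$, so the trace at most doubles in each round. As $a_t$ is a nonzero integer vector, $\lambda_t^2\le\|w_t\|_2^2\le d\,2^L$. The lower bound in (3), with $Q_{t-1}\succeq I$, implies $\lambda_t^2>c/(4du^2)$. Each $\lambda_t$ is therefore a power of two with polynomially bounded exponent. The entries of $A$ are integers in $[-u,u]$, so all the $r_t$ and $Q_t$ have polynomial length, and every step can be carried out exactly in polynomial time. □

### 4.2 From Small Error to an Exact Equilibrium

Linearly independent integer columns cannot come very close to cancelling. A good enough approximate solution therefore contains a linear dependence, which we can either return or use to discard a column.

**Lemma 4.2.** *Given a rational vector $z\ge0$ with*
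$$\|z\|_1>(du)^d\,\|Az\|_\infty, \tag{5}$$
*one can find, in time polynomial in the sizes of $z$ and the game, an integer solution of (1) with at most $d+1$ nonzero entries.*

*Proof.* Condition (5) is invariant under scaling, so we may assume that $z$ is integral. It also implies $z\neq0$.

We claim that the $m$ columns in the support of $z$ are linearly dependent. Otherwise $m\le d$, and some $m$ rows of these columns form an integer matrix whose determinant has absolute value at least 1. By Cramer's rule, each entry of $z$ is then at most $m!\,u^{m-1}\|Az\|_\infty$. Since $m\cdot m!\le m^m\le d^d$, this contradicts (5).

Take any $d+1$ columns of the support, or all of them if there are fewer. They are dependent, so we can compute an integer vector $v\ne0$, supported on them, with $Av=0$. Choose its sign so that $\mathbf 1^Tv\ge0$. If $v\ge0$, return $v$. Otherwise, let $g$ minimize $z_g/|v_g|$ among the indices with $v_g<0$, and replace $z$ by
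$$|v_g|\,z+z_g\,v .$$
This vector is nonnegative and integral, and its support is strictly smaller. The replacement multiplies $Az$ by $|v_g|$ and multiplies $\|z\|_1=\mathbf 1^Tz$ by at least $|v_g|$. So (5) still holds and we may repeat.

The number of repetitions is at most the size of the original support. Each $v$ is computed from at most $d+1$ columns of $A$, so its length is polynomial in the size of the game alone. Each repetition multiplies $\|z\|_\infty$ by at most $2\|v\|_\infty$, and so lengthens the entries of $z$ by only polynomially many bits. □

---

**Algorithm 2** Computes an exact CE.

1. Run Algorithm 1 with the least positive integer $k$ such that $(2^k-1)/k>16(du)^{2d+2}$.
2. Apply Lemma 4.2 to the output, obtaining a solution $(x,\sigma)$ of (1).
3. Output $x/\|x\|_1$.

---

**Theorem 4.3.** *For every game representation with polynomial type and the polynomial expectation property, Algorithm 2 finds in polynomial time an exact, rational CE supported on at most $1+\sum_p|S_p|(|S_p|-1)$ pure strategy profiles.*

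*Proof.* We have $k=O(d\log(du))$, which is polynomial in the input size. By Lemma 4.1 and the choice of $k$, Step 1 takes polynomial time and returns a vector $z\ge0$ with $\|Az\|_\infty\le\|Az\|_2<(du)^{-d}\|z\|_1$. This is (5). By Lemma 4.2, Step 2 takes polynomial time and returns an integer solution of (1) with at most $d+1$ nonzero entries. As shown in Section 2, $x/\|x\|_1$ is then a CE. □

The same proof handles arbitrary rational utilities. Multiply each column of $A$ by the product of the denominators of its entries, and let $u$ bound the absolute values of the resulting integers; $u$ still has polynomially many bits. Positive scaling of columns does not affect Lemma 3.1, and it can be undone in the solution of (1) before normalizing.

## 5 Conclusion

We have shown that an exact CE of a compact game can be computed by one weighted regret-minimization loop followed by Gaussian elimination. The proof never assumes that a CE exists, so it establishes existence as well. Section 4 uses only that $A$ is an integer matrix with bounded entries and an oracle as in Lemma 3.1. It therefore applies to any other solution concept that can be put in the form (1) with such an oracle.

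Our aim has been simplicity rather than speed. Algorithm 2 makes $O(d^4\log^2(du))$ oracle calls, and advanced cutting-plane methods need fewer [Dadush *et al.*, 2026]. It would be interesting to know whether a different choice of weights can close this gap while keeping the proof as short.
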